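# Finitely many lords: the Laver property and Cohen reals in λ-support iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the iteration theorem "with lords" of Rosłanowski and Shelah. Orthogonality of the filters is weakened to local point-finiteness, and for a class of iterands containing the measure Miller forcings we obtain the Laver property as well as λ-properness. For Miller forcings with closed splitting, local point-finiteness is exactly the condition under which the iteration adds no λ-Cohen real. As an application, cov(M_λ) < 𝔡_λ is consistent relative to o(λ) = λ⁺⁺. The previous proof used a supercompact cardinal.

## 1. Introduction

Throughout, λ is strongly inaccessible, iterations have supports of size ≤ λ, and a stronger condition is the larger one.

### Previous results

Rosłanowski and Shelah [RS, Theorem 2.7] proved that an iteration is λ-proper if each iterand Q_ξ is purely B\*-bounding over a normal filter U_ξ, and any two of the U_ξ are separated by a ground model set. Their main example is a Miller-type forcing Q(Ē,E). When Ē consists of normal measures, one step of it adds no λ-Cohen real [RS, Proposition 5.2]. They asked what happens in iterations [RS, Problem 7.3].

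Later theorems [FZ, RS2, RS3, MS] preserve λ⁺ in iterations of many tree forcings, but do not exclude Cohen reals. Bounding theorems such as [RS1] exclude Cohen reals by excluding all unbounded functions.

Brendle, Brooke-Taylor, Friedman and Montoya proved the generalized Laver property for Miller forcing with a normal measure. They asked whether this property is preserved by iterations [BBFM, Question 82], and whether iterations of that forcing have it.

Shelah [Sh] obtained cov(M_λ) < 𝔡_λ from a supercompact cardinal by a different method. The survey [vdV] lists this as the only known horizontal separation in the higher Cichoń diagram with λ^{<λ} = λ.

### New results

A *point-finite selection* for normal filters ⟨U_ξ : ξ∈X⟩ is a sequence of sets A_ξ ∈ U_ξ such that each δ<λ lies in A_ξ for only finitely many ξ. If U_ξ is a P_ξ-name, we require the sequence to be in V and A_ξ to be forced into U_ξ. A sequence ⟨U_ξ : ξ<γ⟩ is *locally point-finite* if its restriction to every X ∈ [γ]^{≤λ} has such a selection.

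Let h: λ→λ. A forcing has the *h-Laver property* if, for every f: λ→λ in the extension that is bounded by a ground model function, there is ⟨Z_α : α<λ⟩ ∈ V with |Z_α| ≤ h(α) and f(α) ∈ Z_α for all α.

Lordly and strongly lordly forcings are defined in §2, relative to a fixed sequence ⟨μ_α : α<λ⟩ of infinite cardinals below λ. Every purely B\*-bounding forcing is lordly.

**Theorem A.** Let ⟨P_ξ, Q_ξ : ξ<γ⟩ be an iteration, and let ⟨U_ξ : ξ<γ⟩ be a locally point-finite sequence of P_ξ-names for normal filters.

1. Let D_ξ (ξ≤γ) be P_ξ-names for normal filters, forced to increase with ξ. If each Q_ξ is forced to be U_ξ-lordly over D_{ξ+1}, then P_γ is λ-proper.
2. If each Q_ξ is forced to be strongly U_ξ-lordly, then P_γ is λ-proper and has the h-Laver property for h(α) = μ_α^{|α|}. In particular it adds no λ-Cohen real.

Part 1 contains [RS, Theorem 2.7]. The next theorem shows that the hypothesis on the filters in part 2 is sharp.

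**Theorem B.** Let P_γ be an iteration of strategically (<λ)-complete forcings. Let X ∈ [γ]^{≤λ}, and let E_ξ ∈ V (ξ∈X) be normal filters with no point-finite selection. Suppose that for each ξ∈X, Q_ξ adds f_ξ: λ→λ such that, for every g: λ→λ in V[G_ξ], the set {δ : g(δ) < f_ξ(δ)} is in the normal filter generated by E_ξ. Then P_γ adds a λ-Cohen real.

The forcing M(Ē,E), defined in §4, is the version of Q(Ē,E) with closed splitting.

**Theorem C.** Let E_ξ ∈ V (ξ<γ) be normal filters. Consider an iteration in which each Q_ξ is Q(Ē,E) or M(Ē,E), where Ē is a system of normal measures of V[G_ξ] and E is the normal filter generated there by E_ξ.

1. If ⟨E_ξ⟩ is locally point-finite, then P_γ is λ-proper and has the h-Laver property for h(α) = 2^{|α|+ℵ₀}.
2. If ⟨E_ξ⟩ is not locally point-finite and all iterands have the form M(Ē,E), then P_γ adds a λ-Cohen real.

Part 1 answers [RS, Problem 7.3] for iterations with lords and normal measures. Theorem B answers both questions of [BBFM] negatively (Corollary 9).

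**Theorem D.** If a cardinal λ with o(λ) = λ⁺⁺ is consistent, then so is a weakly compact λ with

cov(M_λ) = λ⁺ < 𝔡_λ = 2^λ = λ⁺⁺.

We do not know whether Theorem C(2) holds for Q(Ē,E), or whether the hypothesis of Theorem D is optimal. Theorem A is not claimed to subsume the properness theorems of [RS2, RS3].

## 2. Definitions

### Conventions

Normal filters are proper and contain all clubs. The normal filter generated by a family 𝒜 consists of the supersets of the sets C ∩ △_{i<λ} A_i, where C is a club and A_i ∈ 𝒜.

A *filtration* of a nonempty set X of size ≤ λ is a sequence w_α = e[α] (α<λ), where e: λ→X is onto. A normal filter containing Y_ξ for all ξ∈X contains {α : α ∈ Y_ξ for all ξ∈w_α}.

*Strategically complete* means that, above any condition, Complete has a winning strategy in the following game of length λ. In each round Incomplete plays an upper bound of all previous moves, and Complete extends it. Complete wins if Incomplete can always move. In an extension by such a forcing, a ground model normal filter generates a proper normal filter [RS, Remark 1.4].

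A forcing is *λ-proper* if, for every N ≺ H(χ) containing a suitable parameter with |N| = λ and N^{<λ} ⊆ N, every condition in N has an extension forcing all names for ordinals in N to take values in N. Such an extension is called *N-generic*. After λ-proper forcing, every set of at most λ ground model objects is covered by a ground model set of size λ.

In iterations we use full sets of names, and p(ξ) is trivial outside dom p. For generic G, we write G_ξ and G(ξ) for the induced filters on P_ξ and Q_ξ. We use two standard facts.

* **(F1)** p ∈ G if and only if p(ξ)^{G_ξ} ∈ G(ξ) for all ξ.
* **(F2)** An iteration of strategically complete forcings is strategically complete, by a coordinatewise strategy that does not enlarge domains. In particular it adds no sequences of ground model objects of length < λ.

Suppose a forcing has the h-Laver property. Split λ into consecutive intervals J_α with 2^{|J_α|} > h(α). Every x ∈ 2^λ of the extension belongs to a set

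{x : x↾J_α ∈ Z_α for all α},

where ⟨Z_α⟩ ∈ V and |Z_α| ≤ h(α). Thus closed nowhere dense sets coded in V cover 2^λ, and no λ-Cohen real is added.

### Lordly forcings

Following [RS, Definition 2.1], a *forcing with purity* is a triple (Q, ≤, ≤_pr) such that:

* ≤_pr ⊆ ≤, and both are strategically complete preorders;
* for every p and every name τ for an ordinal, there are q ≥_pr p and a set Z of size ≤ λ with q ⊩ τ∈Z.

It has *pure decision* if Z can be taken to be a singleton whenever τ is forced into a ground model set of size < λ.

Consider the following game of length λ on a forcing with purity. In round α:

1. Antigeneric plays ℓ_α ∈ {0,1}.
2. Generic plays conditions p^α_i (i<μ_α) and *marks* some of the indices i.
3. Antigeneric plays q^α_i ≥ p^α_i for all i. The extension must be pure if ℓ_α = 1 or i is marked.

Put L = {α : ℓ_α = 1}. For a Q-generic G, put

H = {α : q^α_i ∈ G for some i},

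K = {α : p^α_i ∈ G for some marked i}.

Let U be a normal filter and D a Q-name for a normal filter. We call Q **U-lordly over D** if for every p∈Q, Generic has a strategy such that, for each resulting play with L∈U, some p\* ≥ p forces:

* **(L1)** K is nonstationary;
* **(L2)** H ∈ D.

We call Q **strongly U-lordly** if it has pure decision and the same holds with (L2) replaced by:

* **(L2⁺)** H = λ;
* **(L3)** for every α∈K there is β ∈ L∩α with (β,α] ⊆ K.

A strongly U-lordly forcing is U-lordly over the club filter.

### Why Theorem A contains the theorem of [RS]

The game of [RS, Definition 2.2] is the case without marks, with the additional demand that Generic play pairwise incompatible conditions. Enlarging μ_α is harmless, since she can add dummy conditions. For D_ξ take the filters D^𝐩[P_ξ] of [RS], which are proper by [RS, Lemma 1.5].

The orthogonality hypothesis there gives, for ξ≠ζ, sets C_{ξ,ζ} ∈ V forced into U_ξ with C_{ξ,ζ} ∩ C_{ζ,ξ} = ∅. Given X with a filtration, the sets

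A_ξ = {δ : ξ∈w_δ, and δ ∈ C_{ξ,ζ} for all ζ ∈ w_δ∖{ξ}}

are forced into U_ξ and are pairwise disjoint. So orthogonality implies local point-finiteness.

## 3. Proof of Theorem A

We argue by induction on γ>0, so assume that P_ξ is λ-proper for all ξ<γ. The hypothesis of part 2 implies that of part 1, with D_ξ the club filter.

### 3.1. Finitely many pure coordinates

For F ⊆ γ, write p ≤_F q if p ≤ q and q↾ξ ⊩ p(ξ) ≤_pr q(ξ) for all ξ∈F. This relation is transitive. The case |F| = 1 of part (a) below is in [RS, Lemma 2.6].

**Lemma 1.** Let F ⊆ γ be finite, p∈P_γ, and τ a name for an element of V.

(a) There are q ≥_F p and Z of size ≤ λ with q ⊩ τ∈Z.

(b) Z can be taken to be a singleton if F = ∅. The same holds if the iterands have pure decision and τ is forced into a ground model set of size < λ.

*Proof.* Induct on |F|, for all initial segments of the iteration at once. The case F = ∅ is trivial.

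Let ξ = max F. Let R be the set of r ≥ p that decide τ, and write v(r) for the value decided. Choose a P_{ξ+1}-name ṙ for an element of R such that

p↾(ξ+1) ⊩ ṙ↾(ξ+1) ∈ G_{ξ+1}.

In V[G_ξ], purity gives q(ξ) ≥_pr p(ξ) and Y ⊆ R of size ≤ λ with q(ξ) ⊩ ṙ∈Y. Since P_ξ is λ-proper, we may enlarge Y so that Y∈V. In case (b), arrange also that q(ξ) decides v(ṙ), with value v.

Thus Y and v have P_ξ-names for elements of V. Apply the induction hypothesis for F∩ξ to the name for Y and then, in case (b), to the name for v. Taking the union of the at most λ possibilities for Y, we obtain q↾ξ ≥_{F∩ξ} p↾ξ and Y\* ∈ [R]^{≤λ} such that q↾(ξ+1) ⊩ ṙ∈Y\*. In case (b) this condition also decides v(ṙ).

For ζ>ξ in dom p ∪ ⋃_{r∈Y\*} dom r, let q(ζ) name the value of ṙ(ζ). By (F1), q↾ζ forces ṙ↾ζ ∈ G_ζ, and hence forces q(ζ) ≥ p(ζ). So q ≥_F p and q ⊩ ṙ∈G. Therefore q ⊩ τ = v(ṙ). ∎

### 3.2. One round

Write r ≤\* r′ if dom r ⊆ dom r′ and ⊩_{P_ξ} r(ξ) ≤ r′(ξ) for every ξ.

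The names for elements of a strategically complete preorder, ordered by forced extension, form a strategically complete preorder: use a name for the strategy. Hence (P_γ, ≤\*) is strategically complete. Complete starts the strategy at a coordinate when that coordinate first appears in a domain.

**Lemma 2.** Let w ∈ [γ]^{<λ}, μ<λ and r∈P_γ, and let τ be a name for an element of V. For ξ∈w and i<μ, let p_{ξ,i} be a P_ξ-name for a condition in Q_ξ. Let 𝒯 be the set of t: w → μ×2 for which

F_t = {ξ : t(ξ) ∈ μ×{1}}

is finite. Then there are r′ ≥\* r, P_ξ-names a_{ξ,i,ε} (ε<2), and sets Z_t of size ≤ λ (t∈𝒯) such that:

1. it is forced that p_{ξ,i} ≤ a_{ξ,i,0} and p_{ξ,i} ≤_pr a_{ξ,i,1};
2. for t∈𝒯, the condition a[t], equal to a_{ξ,t(ξ)} at ξ∈w and to r′ elsewhere, forces τ∈Z_t.

Moreover, Z_t is a singleton whenever Lemma 1(b) applies to F_t and τ.

*Proof.* Consider all systems a = (r′, ⟨a_{ξ,i,ε}⟩) with r′ ≥\* r that satisfy 1. Order them coordinatewise, using ≤\* on r′, forced ≤ when ε = 0, and forced ≤_pr when ε = 1. This preorder is strategically complete, and |𝒯| < λ. So it suffices to show that, for each t, the systems admitting a suitable Z_t form a dense open set.

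Openness is clear. Given a, Lemma 1 yields b ≥_{F_t} a[t] forcing τ into a suitable set. Let b′(ξ) name b(ξ) if b↾ξ ∈ G_ξ, and a[t](ξ) otherwise. By induction on ξ, b′↾ξ ≥ b↾ξ, so b′ ≥ b.

The trivial condition forces b′(ξ) ≥ a[t](ξ), purely if ξ∈F_t. Replacing the entries of a that occur in a[t] by those of b′ therefore gives the required extension of a. ∎

### 3.3. The fusion

Fix the following data:

* N ≺ H(χ) of size λ, with N^{<λ} ⊆ N, containing all the parameters of the theorem;
* p ∈ N∩P_γ;
* names σ_α ∈ N (α<λ) for elements of V;
* a filtration ⟨w_α⟩ of X = N∩γ, and a point-finite selection ⟨A_ξ : ξ∈X⟩.

In λ stages we build a play of the completeness game on (P_γ, ≤\*) above p, with Complete following a winning strategy from N. For each ξ∈X we also build a P_ξ-name for a play of the game of §2 on Q_ξ. Its associated sets are denoted L_ξ, H_ξ, K_ξ.

**Stage α.** Choose a ≤\*-upper bound r_α of p and the earlier moves of the completeness game.

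If ξ enters the filtration at α, start the play on Q_ξ, with Generic using a name for her strategy for r_α(ξ). In the first α rounds of this play, Antigeneric plays ℓ = 0 and copies Generic's conditions.

By recursion on ξ∈w_α, define the first two moves of round α on Q_ξ. Antigeneric plays ℓ_α = 1 exactly when

(∗) α ∈ A_ξ, and α ∉ K_ζ for all ζ ∈ w_α∩ξ.

This defines a P_ξ-name, because "α∈K_ζ" depends only on G_{ζ+1} and Generic's move in round α on Q_ζ. Generic's strategy now gives names p^α_{ξ,i} and the marks.

Apply Lemma 2 to w_α, μ_α, r_α, σ_α and these names. We obtain r′_α, names a^α_{ξ,i,ε}, and sets Z_{α,t}. Antigeneric's answer q^α_{ξ,i} is a^α_{ξ,i,1} if the rules require purity, and a^α_{ξ,i,0} otherwise.

Finally, Incomplete plays r′_α in the completeness game, and Complete answers.

Each stage uses fewer than λ objects of N, together with the set {ξ∈w_α : α∈A_ξ} ∈ N. So all choices can be made in N. In particular dom r′_α ⊆ X and Z_{α,t} ⊆ N.

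Define q with domain X as follows. The name q(ξ) is forced to extend the starting condition of the play on Q_ξ and, if L_ξ∈U_ξ, to be a condition p\* as in the definition of (strongly) lordly. Then q ≥ p.

Let G be generic with q∈G.

**Claim 3.** L_ξ ∈ U_ξ for every ξ∈X. Consequently the conclusions forced by p\* hold at every coordinate in X.

*Proof.* Induct on ξ. For ζ∈X∩ξ, the set K_ζ is nonstationary by (L1). So in V[G_ξ], for club many α we have ξ∈w_α and α∉K_ζ for all ζ∈w_α∩ξ. By (∗), L_ξ contains the intersection of A_ξ with this club. ∎

**Claim 4.** Suppose q^α_{ξ,i_ξ} ∈ G(ξ) for all ξ∈w_α. Let ε_ξ = 1 if this answer was required to be pure, and ε_ξ = 0 otherwise. If only finitely many ε_ξ equal 1, then σ_α^G ∈ Z_{α,t} for t = ⟨(i_ξ,ε_ξ) : ξ∈w_α⟩.

*Proof.* By (F2), t∈V. For ξ∈w_α, the value of a^α[t](ξ) is q^α_{ξ,i_ξ} ∈ G(ξ). Any other ξ∈dom r′_α enters the filtration at some β>α, so q(ξ) ≥ r_β(ξ) ≥ r′_α(ξ). By (F1), a^α[t] ∈ G. ∎

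### 3.4. Properness

List the names for ordinals in N as ⟨τ_β : β<λ⟩, and let σ_α name ⟨τ_β : β<α⟩.

The set of α such that α ∈ H_ξ∖K_ξ for all ξ∈w_α belongs to D_γ, so it is unbounded. For such an α, choose i_ξ with q^α_{ξ,i_ξ} ∈ G(ξ). No i_ξ is marked, since α∉K_ξ. So purity was required only if α ∈ L_ξ ⊆ A_ξ, which happens for finitely many ξ.

By Claim 4, σ_α^G ∈ N. Hence q is N-generic. This proves part 1.

### 3.5. The Laver property

Assume the iterands are strongly lordly. Let ḟ∈N name a function bounded by a given ground model function, and put σ_α = ḟ(α). Every Z_{α,t} is now a singleton, so Z_α = ⋃_t Z_{α,t} has size at most μ_α^{|α|}.

By (L2⁺) and Claim 4, it suffices to prove that for **every** α the set

F = {ξ∈w_α : α ∈ L_ξ ∪ K_ξ}

is finite.

For ξ∈F choose β_ξ ≤ α in L_ξ with (β_ξ,α] ⊆ K_ξ. We take β_ξ = α if α∈L_ξ, and use (L3) otherwise. Since β_ξ∈L_ξ, we have ξ∈w_{β_ξ} and β_ξ∈A_ξ.

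Suppose ζ<ξ are in F and β_ζ<β_ξ. Then ζ∈w_{β_ξ} and β_ξ∈K_ζ. By (∗), this contradicts β_ξ∈L_ξ.

So ξ↦β_ξ is non-increasing, and therefore has finite range. Its fibres are finite, because ⟨A_ξ⟩ is point-finite. Thus F is finite, and q forces ḟ(α)∈Z_α for all α. This completes the proof of Theorem A. ∎

## 4. Miller forcings

A *tree* is a nonempty subset of λ^{<λ} without maximal nodes that is closed under initial segments and under unions of chains of length < λ. A node *splits* if it has more than one immediate successor. The *root* is the shortest splitting node, and (p)_s is the set of nodes of p comparable with s. A node s is *closed* if its length δ is a nonzero limit ordinal and s∈δ^δ.

Let Ē = ⟨E_s : s∈λ^{<λ}⟩ be normal measures on λ, and let E be a normal filter. The forcing **Q(Ē,E)** of [RS, Definition 1.11] consists of the trees p such that:

* if s splits in p, then succ_p(s) ∈ E_s;
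* for every branch x∈λ^λ of p, the set {δ : x↾δ splits in p} is in E.

The forcing **M(Ē,E)** consists of those p∈Q(Ē,E) that have a *witness*. This is a set A∈E such that every closed node of p with length in A that is a limit of splitting nodes of p itself splits in p.

Both forcings are ordered by reverse inclusion. An extension is pure if it has the same root. The generic sequence W is the union of the roots of the conditions in the generic filter, and is a branch of each of these conditions. Below, Q denotes either forcing.

**Lemma 5.** The intersection of a directed family of fewer than λ conditions is its least upper bound. Moreover, Q is a forcing with purity and has pure decision.

*Proof.* Let s be in the intersection. If s has a unique successor in some member, directedness puts that successor in every member. Otherwise its successor set in the intersection is in E_s. So s splits in the intersection exactly when it splits in every member. The requirements on branches and witnesses follow from λ-completeness of E. In particular, both orders are (<λ)-closed.

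Let s be the root of p and τ a name for an ordinal. For x∈succ_p(s), choose q_x ≥ (p)_{s⌢x} deciding τ. For any Y∈E_s contained in succ_p(s), the tree ⋃_{x∈Y} q_x is a pure extension of p. Indeed, each of its branches is a branch of some q_x, and a diagonal intersection of witnesses for the q_x is a witness.

This extension leaves at most λ values for τ. If τ has fewer than λ possible values, choose Y on which the value is constant. ∎

**Proposition 6.** Q is strongly E-lordly, with μ_α = 2^{|α|+ℵ₀}.

*Proof.* Let I_α be the set of sequences of length ≤ α with all values ≤ α. Every sequence u of ordinals has a longest initial segment u^{[α]} in I_α. Fix an injection of I_α into μ_α, and use it to index Generic's conditions. At unused indices she plays unmarked trivial conditions and ignores the answers.

Given p, obtain T_0 ≥ p by keeping only the least successor at every node that is not closed. This is a condition, since every branch has club many closed initial segments.

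Generic builds a ⊆-decreasing sequence of conditions T_α, taking intersections at limits, such that:

(i) T_α∩I_β = T_β∩I_β for β<α;

(ii) all splitting nodes of T_α are closed, and those of length β<α have β∈L.

**The strategy.** In round α, for s∈T_α∩I_α, she plays the following condition p_s.

* If lh(s) = α and ℓ_α = 1, then p_s = (T_α)_s, unmarked.
* If lh(s) = α and ℓ_α = 0, then p_s = (T_α)_{s⌢x} for the least successor x, unmarked.
* If lh(s) < α, then p_s is the union of the trees (T_α)_{s⌢x} over the successors x>α. It is marked exactly when s splits in T_α. If there is no such successor, the index is unused.

Given the answers q_s, she sets T_{α+1} = ⋃_s q_s.

We check this step. Each q_s consists of s, its initial segments, and some nodes u∉I_α with u^{[α]} = s. For every branch x of T_α, the index x^{[α]} is used. Hence T_{α+1}∩I_α = T_α∩I_α.

A chain in T_{α+1} either stays in I_α or eventually lies in a single q_s. So T_{α+1} is closed under short unions, and each of its branches is a branch of some q_s.

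A node u outside I_α, or of length α, has the same successors in T_{α+1} as in q_{u^{[α]}}. Consider s∈T_α∩I_α of length < α. If s does not split in T_α, it keeps its successor. If it splits, then p_s is marked and has root s, so s keeps a set of successors in E_s.

In the case of M(Ē,E), the intersection of witnesses for the q_s, with α+1 removed, is a witness. So T_{α+1} is a condition. Clause (ii) is preserved by the rule for ℓ_α = 0. Purity also gives:

(iii) if s splits in T_α, and either lh(s)<α or lh(s) = α∈L, then s splits in T_{α+1}.

**The limit.** Assume L∈E, and let p\* = ⋂_α T_α.

Let s∈p\*. If s fails to split in some T_α, its unique successor survives in p\*. Otherwise, every sufficiently large limit ordinal x ∈ △_α succ_{T_α}(s) satisfies

s⌢x ∈ T_x∩I_x ⊆ p\*.

So succ_{p\*}(s)∈E_s by normality. Thus p\* is a tree, and a node of it splits exactly when it splits in every T_α.

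By (iii) and continuity, a node of p\* of limit length δ∈L that splits in T_α for all α<δ splits in p\*. Normality of E now gives the requirement on branches. Likewise, if A_α is a witness for T_α, then L∩△_α A_α is a witness for p\*. So p\* is a condition extending p.

**What p\* forces.** If r ≥ p\* has a root u longer than α, then r is contained in the answer q_{u^{[α]}} of round α. So p\* forces that the answer indexed by W^{[α]} is in G. This gives (L2⁺).

Also, p_s∈G implies s = W^{[α]}. Hence

α∈K if and only if W^{[α]} has length < α and splits in T_α.

If W↾α is closed, then W^{[α]} = W↾α, so α∉K. This gives (L1).

Finally let α∈K, s = W^{[α]} and β = lh(s). Then W(β)>α. By (ii), s is closed and β∈L. For every α′∈(β,α] we therefore have W^{[α′]} = s, and s splits in T_{α′} ⊇ T_α. So α′∈K, proving (L3). ∎

Theorem A and Proposition 6 give Theorem C(1). Theorem C(2) follows from Theorem B and the next lemma.

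**Lemma 7.** For every ground model g: λ→λ, M(Ē,E) forces that {δ : g(δ)<W(δ)} is in the normal filter generated by E.

*Proof.* Given a condition with witness A, remove the successors ≤ g(δ) at every splitting node of length δ. The result p is a condition with witness A.

If p∈G, then W has unboundedly many initial segments that split in p. For club many δ, the node W↾δ is closed and is a limit of these. If also δ∈A, then W↾δ splits in p, so W(δ)>g(δ). ∎

## 5. Proof of Theorem B

The coding by suprema in Step 3 is in the spirit of the supremum game of [KKLW].

Replacing X by its shortest initial segment without a point-finite selection, we may assume that X∩η has a selection ⟨A^η_ξ : ξ∈X∩η⟩ for each η∈X. Fix a filtration of X and put

B_ξ = {δ : δ∈A^η_ξ for all η∈w_δ with η>ξ} ∈ E_ξ.

The set {ξ∈w_δ : δ∈B_ξ} has only finitely many elements below each η∈w_δ. Therefore:

(†) every infinite subset of {ξ∈w_δ : δ∈B_ξ} has order type ω and is cofinal in w_δ.

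### Step 1. No selection appears in the extension

**Claim 8.** In V[G], let C be a club, and let Y_ξ (ξ∈X) be in the normal filter generated by E_ξ. Then for some δ∈C, the set {ξ∈w_δ : δ∈Y_ξ} is infinite.

*Proof.* Suppose r forces a counterexample. After shrinking the club, there are names Ȧ_{ξ,i} for members of E_ξ such that r forces the following: for δ∈Ċ, only finitely many ξ∈w_δ satisfy δ∈⋂_{i<δ} Ȧ_{ξ,i}.

By strategic completeness, build an increasing sequence ⟨r_j : j<λ⟩ above r. Let r_{j+1} decide a member of Ċ above j, and decide Ȧ_{ξ,i}, say as A_{ξ,i}, for ξ∈w_j and i<j. There is a club C′∈V of limit ordinals δ with r_δ ⊩ δ∈Ċ. Then the sets

{δ∈C′ : ξ∈w_δ and δ∈⋂_{i<δ} A_{ξ,i}} ∈ E_ξ

form a point-finite selection in V, a contradiction. ∎

### Step 2. A closed game

Let Σ_δ be the set of functions from w_δ to δ^δ, so |Σ_δ|<λ. In V[G], put

s_δ = ⟨f_ξ↾δ : ξ∈w_δ⟩.

Let C be the club of nonzero limit ordinals δ with s_δ∈Σ_δ.

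Fix p∈P_γ. Call a limit ordinal δ *eligible* if w_δ has a strictly increasing cofinal ω-sequence, and in that case fix one, ⟨η^δ_n⟩. For eligible δ and s∈Σ_δ, define in V a game Γ(δ,s) of length ω.

In round n, player I plays β_n<λ. Player II plays ξ_n∈w_δ and r_n∈P_{ξ_n+1} such that:

* ξ_n ≥ η^δ_n, and ξ_n>ξ_{n−1} if n>0;
* r_n extends p↾(ξ_n+1), and extends r⁺_{n−1} if n>0;
* for all ζ∈w_δ∩(ξ_n+1), r_n forces f_ζ↾δ = s(ζ) and decides f_ζ(δ);
* the value decided for f_{ξ_n}(δ) exceeds β_n.

Here r⁺_n∈P_{ξ_n+1} is Complete's answer to r_0,…,r_n under a fixed strategy as in (F2). Player II wins if she can always move. By the Gale–Stewart theorem, the game is determined.

*We show that II has a winning strategy in some Γ(δ,s).* Suppose not, and fix in V winning strategies ρ_{δ,s} for I. Let G be generic with p∈G.

Given δ, s and ξ_0<…<ξ_{n−1} in w_δ, define a *canonical position* as follows. Player I follows ρ_{δ,s}. In round k, II plays ξ_k and the least r_k, in a fixed ground model well-order, such that the move is legal and r⁺_k∈G. If there is no such r_k, the position is undefined.

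For ξ∈X, let g_ξ(δ) be the supremum of I's next moves at all canonical positions, over all s∈Σ_δ and all finite increasing sequences from w_δ∩ξ. Put g_ξ(δ) = 0 for ineligible δ. These positions depend only on G_ξ, and there are fewer than λ of them for each δ. So g_ξ: λ→λ belongs to V[G_ξ].

Apply Claim 8 to C and the sets B_ξ∩{δ : g_ξ(δ)<f_ξ(δ)}. By (†), we obtain an eligible δ∈C and increasing ξ_n∈w_δ with

ξ_n ≥ η^δ_n and g_{ξ_n}(δ) < f_{ξ_n}(δ).

Take s = s_δ. We check by induction that the canonical position along ξ_0,…,ξ_n is defined. In round n, I plays

β_n ≤ g_{ξ_n}(δ) < f_{ξ_n}(δ).

The sequence ⟨f_ζ(δ) : ζ∈w_δ∩(ξ_n+1)⟩ is in V, so some r∈G_{ξ_n+1} gives a legal move. All extensions of r in P_{ξ_n+1} are legal too, and Complete's answers to them are dense above r. Hence one of these answers is in G.

The resulting infinite play belongs to V by (F2), and it defeats ρ_{δ,s}. This is a contradiction.

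### Step 3. The Cohen real

Partition λ into sets S_u, indexed by the nonempty u∈2^{<λ}, each containing stationarily many ordinals of cofinality ω. In V[G], for δ∈C, define u_δ by

sup{f_ξ(δ) : ξ∈w_δ} ∈ S_{u_δ}.

Let c∈2^λ be the concatenation of ⟨u_δ : δ∈C⟩. This definition does not depend on p. For δ∈C, the concatenation of the words before u_δ is computed from s_δ. Write c(s) for the result of this computation on an arbitrary s∈Σ_δ.

Let p be a condition, and let O ⊆ 2^{<λ} be a dense open set in V. Choose δ and s for which II has a winning strategy in Γ(δ,s). Choose a nonempty u with c(s)⌢u∈O.

Take M ≺ H(χ) containing all these objects and the strategy, such that M∩λ is an ordinal κ∈S_u of cofinality ω. Let I play a sequence cofinal in κ, and let II follow her strategy.

Every finite position lies in M. The values f_ζ(δ) decided in round n form a sequence in M of length < λ, so they are below κ. Hence the supremum of all the values decided during the play is exactly κ.

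Since Complete's strategy was followed, the r_n have an upper bound r. Put η = sup w_δ. The condition

r↾η ∪ p↾[η,γ)

extends p and forces δ∈C, s_δ = s and u_δ = u. So it forces an initial segment of c into O. Thus c is λ-Cohen over V. ∎

**Corollary 9.**

1. An iteration of strategically complete forcings adds a λ-Cohen real if infinitely many iterands add a function that exceeds each function of the preceding model on a club. This applies in particular if infinitely many iterands add dominating functions.
2. Every infinite iteration of the normal-measure Miller forcing of [BBFM] adds a λ-Cohen real, and so has the h-Laver property for no h.
3. Relative to a supercompact cardinal, it is consistent that the generalized Laver property is not preserved by an iteration of length ω.

*Proof.* Countably infinitely many copies of the club filter have no point-finite selection, which gives 1.

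In the forcing of [BBFM], limits of splitting nodes split. So the proof of Lemma 7 applies with A = λ, which gives 2.

For 3, make λ indestructibly supercompact [La]. Iterate M(Ē,E) ω times with E the club filter. This is possible because the finite stages are (<λ)-directed closed by Lemma 5, so λ remains measurable. Each iterand has the Laver property by Theorem C(1) for length one, while the limit adds a Cohen real. ∎

## 6. Proof of Theorem D

Habič and Honzík [HH, §2] proved that if o(λ) ≥ λ⁺⁺, then there is a transitive model of GCH satisfying

(LCP) every subset of λ⁺ belongs to the ultrapower by some normal measure on λ.

Work in such a model V.

### 6.1. The filters

We use the Jensen–Kunen construction of a diamond sequence. By recursion on limit δ<λ, put δ∈B if there are x ⊆ δ and a club c ⊆ δ such that x∩β ≠ x_β for all β∈c∩B. In that case choose such a pair (x_δ,c_δ).

Let j be the ultrapower map by any normal measure on λ. Suppose λ∈j(B), and let (x,c) be the pair chosen at λ. Then for measure one many δ we have δ∈c∩B and x∩δ = x_δ, a contradiction. So

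λ ∉ j(B) for every normal ultrapower map j.

The ultrapower contains all subsets of λ, so it also follows that ⟨x_δ : δ∈B⟩ is a ◊-sequence on B.

By coding, there are 𝒜_δ ⊆ 𝒫(δ) (δ∈B) with the following property. For every J ⊆ λ and every sequence ⟨y_i : i∈J⟩ of subsets of λ, stationarily many δ∈B satisfy

𝒜_δ = {y_i∩δ : i∈J∩δ}.

For y ⊆ λ put B¹_y = {δ∈B : y∩δ∈𝒜_δ} and B⁰_y = B∖B¹_y.

For each φ: 𝒫(λ)→2, the sets B_y^{φ(y)} generate a proper normal filter. Indeed, given ⟨y_i : i<λ⟩, guess the subsequence indexed by J = {i : φ(y_i) = 1}. For club many δ, distinct sets among the y_i (i<δ) have distinct traces on δ. So △_i B_{y_i}^{φ(y_i)} is stationary.

Different φ give filters containing disjoint sets. We thus have pairwise orthogonal normal filters E_ξ (ξ<λ⁺⁺), all containing B.

### 6.2. The preparation and the iteration

Let S be the following variant of the lottery preparation [Ha]. It is the Easton support iteration of length λ which, at each Mahlo δ, forces with the lottery sum of all (<δ)-closed posets whose underlying set is a subset of δ⁺.

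Let V₁ = V[g] be an S-extension. Since S is λ-cc and has size λ, in V₁ we have 2^λ = λ⁺ and 2^{λ⁺} = λ⁺⁺. As usual, λ remains inaccessible.

Each E_ξ generates a proper normal filter in V₁. This is because λ-sized subfamilies of E_ξ are covered by ground model ones, and S preserves stationary subsets of λ. We keep the notation E_ξ for the generated filters.

Over V₁ we define an iteration of length λ⁺⁺ of forcings M(Ē,E_ξ), as in Theorem C. To continue at a stage γ<λ⁺⁺, we must show that P = P_γ forces λ to be measurable.

By Theorem C(1), P is λ-proper. By Lemma 5, applied coordinatewise, directed subsets of P of size < λ have least upper bounds. In the next two lemmas we work in V₁ and use the fusion of §3.3 with the strategies of Proposition 6. Both lemmas are trivial for γ = 0. The first uses the usual counting of isomorphism types, as in [Ab].

**Lemma 10.** P has a dense subset of size ≤ λ⁺.

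*Proof.* The N-generic conditions q constructed in §3.4 are dense. The trees built on coordinate ξ have names Ṫ_{ξ,α}∈N. We may take q(ξ) to name ⋂_α Ṫ_{ξ,α} if this is a condition, and Ṫ_{ξ,0} otherwise.

Code q by X together with the isomorphism type of (N,∈), with constants for the iteration, the elements of X, and the Ṫ_{ξ,α}. There are at most (λ⁺)^λ·2^λ = λ⁺ codes.

Suppose q and q′ have the same code, witnessed by π: N→N′. Then π fixes X and V_λ pointwise. Let q∈G. We show by induction on ξ∈X that

Ṫ^G = π(Ṫ)^G

for every P_ξ-name Ṫ∈N for a subset of λ^{<λ}.

Given s∈λ^{<λ}, N-genericity gives r∈N∩G_ξ deciding "s∈Ṫ". We have dom π(r) = dom r ⊆ X∩ξ, and π(r)(ζ) = π(r(ζ)) for ζ in this domain. By the induction hypothesis and (F1), π(r)∈G_ξ. It decides "s∈π(Ṫ)" in the same way, completing the induction.

It follows that q↾ξ forces q(ξ) = q′(ξ) for all ξ. So q ≥ q′, and symmetrically q′ ≥ q. One representative of each code therefore gives a dense set. ∎

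Write W_ξ for the generic sequence added at coordinate ξ.

**Lemma 11.** Let 𝒟_α ⊆ P (α<λ) be dense open sets. For densely many q there are a filtration ⟨w_α⟩ of dom q and functions

d_α : (α^α)^{w_α} → 𝒟_α

such that q forces the following: if α∉B and s = ⟨W_ξ↾α : ξ∈w_α⟩ ∈ dom d_α, then d_α(s)∈G.

*Proof.* Run the fusion with all A_ξ ⊆ B, and with σ_α naming an element of 𝒟_α∩G. Given s∈(α^α)^{w_α}, let t(ξ) = (the index of s(ξ), 0). Since F_t = ∅, the set Z_{α,t} is a singleton. Let d_α(s) be its element.

Suppose q∈G and α, s are as in the statement. For ξ∈w_α we have W_ξ^{[α]} = s(ξ). By the proof of Proposition 6, this index is unmarked and its answer is in G(ξ). Also ℓ_α = 0 on every coordinate, since α∉B. Claim 4 gives d_α(s) = σ_α^G ∈ G. ∎

**Lemma 12.** If G is P-generic over V₁, then λ is measurable in V₁[G].

*Proof.* The idea of using fusion to generate the generic on the j-side comes from [FT, FZ].

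A dense subset of P of size ≤ λ⁺ is (<λ)-closed. Let P′ be a copy of it on a subset of λ⁺, and let G′ be the induced generic. An S-name for P′ is coded by a subset of λ⁺ in V. By (LCP), choose a normal ultrapower j: V→M containing this name. Then P′∈M[g], and P′ is a summand of the lottery at stage λ of j(S).

Since S is λ-cc, M[g] is closed under λ-sequences in V₁. Also, M[g][G′] is closed under λ-sequences in V₁[G]. To see this, take a name for a λ-sequence of ordinals, and λ conditions of G′ deciding its values. By λ-properness, these conditions are covered by a set in V₁ of size λ. The table of decisions made by members of this set belongs to M[g], and together with G′ it determines the sequence.

The remainder of j(S) is (≤λ)-closed in M[g][G′]. It has at most j(λ⁺) dense subsets there, and |j(λ⁺)| = λ⁺ in V. We can therefore construct a generic g′ for it in V₁[G], and lift j to

j: V₁ → M₁ = M[g][G′][g′].

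The model M₁ is closed under λ-sequences in V₁[G]. Each of its elements has the form j(F)(λ) with F∈V₁.

For each directed Y ⊆ G of size ≤ λ, the set j[Y] belongs to M₁ and has a least upper bound m_Y in j(P). If Y ⊆ Y′, then m_Y ≤ m_{Y′}. Put

G\* = {r∈j(P) : some m_Y forces, over M₁, that r is in the generic filter}.

This set contains j[G], is closed under weakening, and consists of pairwise compatible conditions. So it is a generic filter provided it meets every dense open set of M₁.

Such a set has the form j(⟨𝒟_α⟩)_λ, for a sequence of dense open sets in V₁. Choose q∈G, ⟨w_α⟩ and ⟨d_α⟩ as in Lemma 11, and let X = dom q. Then j(⟨w_α⟩)_λ = j[X]. The function s on j[X] defined by s(j(ξ)) = W_ξ belongs to M₁.

Choose Y containing q and, for each ξ∈X and β<λ, a condition deciding W_ξ↾β. Then m_Y extends j(q) and forces

⟨W_ζ↾λ : ζ∈j[X]⟩ = s.

Since λ∉j(B), elementarity shows that m_Y forces j(⟨d_α⟩)_λ(s) into the generic filter. This condition belongs to G\* and to the given dense set.

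So j lifts, inside V₁[G], to an elementary embedding V₁[G]→M₁[G\*] with critical point λ. ∎

### 6.3. The final model

Lemma 12 lets us carry the iteration through all λ⁺⁺ stages. The limit is (<λ)-closed, and by Theorem C(1) it is λ-proper and has the Laver property. It is λ⁺⁺-cc by Lemma 10 and the Δ-system lemma.

Hence it preserves the cardinals of V₁ and forces 2^λ ≤ λ⁺⁺, and every subset of λ in the extension appears at an intermediate stage. We draw three conclusions.

* Any λ⁺ functions from λ to λ lie in a common intermediate model V₁[G_γ]. By Lemma 7, none of them dominates W_γ. So 𝔡_λ = 2^λ = λ⁺⁺.
* By the Laver property, the λ⁺ closed nowhere dense sets coded in V₁ cover 2^λ. With the Baire category theorem for 2^λ, this gives cov(M_λ) = λ⁺.
* Every λ-tree on λ appears in an intermediate model in which λ is measurable, and so has a cofinal branch. Thus λ is weakly compact.

This proves Theorem D. ∎
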